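\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\OO{\mathbb O}
\newcommand\sP{\mathcal P}
\newcommand\sL{\mathcal L}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\qed{\hfill\rule{0.1in}{0.1in}\medskip}
\newcommand\heading[1]{\smallskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{Finite Subplanes of Compact Connected Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a closed subplane of a compact connected projective plane need not
be connected, and can even be finite. The Fano plane is a subplane of the
8-dimensional plane over an explicit real division algebra. It follows that
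there is a locally compact connected ternary field in which $1+1=0$. We also
construct a smooth 8-dimensional plane with a subplane of order 2, and a smooth
16-dimensional plane with subplanes of orders 2, 3 and 4.
\end{abstract}

\section{Introduction}

Let $\sP$ be a projective plane with point set $P$ and line set $\sL$. It is a
{\it compact plane} if $P$ and $\sL$ are compact Hausdorff spaces and the
operations of joining distinct points and intersecting distinct lines are
continuous. If $P$ is connected and of finite dimension, this dimension is 2, 4,
8 or 16 \cite[54.11]{CPP}. The classical examples are the planes over $\R$,
$\C$, the quaternions $\HH$ and the octonions $\OO$. A {\it subplane} is a set
of points and lines which contains a quadrangle and is closed under joining and
intersecting. A finite plane has {\it order} $q$ if its lines have $q+1$ points.
The plane of order 2 is the {\it Fano plane}.

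The question we consider is whether every closed subplane of a compact connected
plane is connected. This holds in the classical planes, where each quadrangle
generates a dense part of a real plane. It holds for all planes of dimension 2
or 4 \cite[32.7, 55.4]{CPP}. In $\C P^2$ more is true: the Fano plane cannot be
realized even by an arrangement of locally flat spheres, as Ruberman and
Starkston showed \cite{RS}, and Aceto and Golla have proved the same for every
finite plane \cite[Theorem 5.5]{AG}.

In dimensions 8 and 16 the question has remained open. B\"odi \cite{Bodi}
studied how a zero-dimensional coordinate structure could lie in a locally
Euclidean one, but to our knowledge no disconnected closed subplane has been
found. The possibility affects the theory of automorphism groups, where the
standard bounds on the dimension of the stabilizer of a quadrangle improve if
its fixed subplane is assumed to be connected \cite[1.5]{Sal8},
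\cite[2.6]{Sal16}.

We answer the question in both remaining dimensions.

\begin{theorem}
There are compact connected projective planes of dimension 8 and of dimension 16
which contain finite subplanes. In particular, closed subplanes need not be
connected in either dimension.
\end{theorem}

In dimension 8 an example can be written down directly. For $\alpha\in\C$, let
$D_\alpha$ be the real algebra $\C^2$ with product
$$
(a,b)\circ(z,w)=(az+\alpha\bar b w,\ bz+\bar a w).
$$

\begin{theorem}
Let $\alpha=(1+i\sqrt7)/2$. Then $D_\alpha$ is a division algebra, and the seven
points
$$
\bigl((z,z^4),\,(-\alpha z^2,z^3)\bigr)\in D_\alpha\times D_\alpha,
\qquad z^7=1,
$$
form a Fano subplane of the compact projective plane over $D_\alpha$.
\end{theorem}

The algebra $D_\alpha$ is one of the Rees algebras. Its plane is well known and
has a 17-dimensional automorphism group \cite[1.10]{Sal8}. Theorem 2, which is
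proved in Section 2, is a topological counterpart of H. Neumann's discovery of
Fano subplanes in finite planes of odd order \cite{Neu}. It yields a ternary
field on $\R^4$ with $1+1=0$ (Corollary 2.4).

A compact plane is {\it smooth} if $P$ and $\sL$ are smooth manifolds and the
two operations are smooth. Finite subplanes occur in this narrower class as
well.

\begin{theorem}
There is a smooth projective plane with point space $\HH P^2$ which has a
subplane of order 2. There is a smooth projective plane with point space
$\OO P^2$ which has subplanes of orders 2, 3 and 4.
\end{theorem}

Theorem 3 implies Theorem 1. We deduce it from a criterion in the language of
infinitesimal rigidity. Let $(x_p)_{p\in X}$ be a finite family of distinct
points in $\R^d$. The {\it strain} of a family of vectors $(w_p)_{p\in X}$ is
the function
$$
h(p,p')=\ip{x_p-x_{p'}}{w_p-w_{p'}}.
$$
For fixed $(x_p)$ the strains form a vector space. We write $h<h'$ if
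$h(p,p')<h'(p,p')$ for all $p\ne p'$. Now let $X$ be the point set of a finite
projective plane. An {\it expansive ordering} of this plane in $\R^d$ consists
of distinct points $x_p\in\R^d$, a numbering $L_0,\dots,L_n$ of the lines, and
strains $h_0<h_1<\dots<h_n$ such that, for each $j$,
\begin{description}
\item{(i)} the points $x_p$ with $p\in L_j$ are affinely independent; and
\item{(ii)} $h_j(p,p')=0$ for all $p,p'\in L_j$.
\end{description}

\begin{theorem}
Let $V=\HH$ or $\OO$. Given finitely many finite projective planes with
expansive orderings in $V$, there is a smooth projective plane, on the point
space of the classical plane over $V$, which contains each of them as a
subplane.
\end{theorem}

Families of vectors with positive strain are the expansive motions of
Connelly, Demaine and Rote \cite{CDR}. We use them to bend the lines of the
classical plane by an amount which depends on the real part of the slope.
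Altering lines according to a single invariant of the slope is an idea that goes
back to Andr\'e \cite{And}, and smooth planes were obtained from local changes
of the classical operations by Otte \cite{Otte}.

The smooth planes are constructed in Section 3, and Theorems 3 and 4 are proved
in Section 4. Section 5 shows that the two constructions reach only finitely
many orders, and lists what is left undecided.

\section{A plane over a division algebra}

This section contains the proof of Theorem 2.

\heading{Subplanes.}
To find a subplane it is enough to check the incidences that ought to hold.

\begin{lemma}
Suppose that the points and lines of a projective plane $\sP'$ are mapped
injectively to points and lines of a projective plane $\sP$, and that incident
pairs go to incident pairs. Then the image is a subplane isomorphic to $\sP'$.
\end{lemma}

\heading{Proof.}
Joins and intersections in $\sP$ are unique, so the map preserves them. Suppose
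that $p\notin L$ but that the image of $p$ lies on the image of $L$. Let $L'$
join $p$ to a point of $L$. The images of $L$ and $L'$ then share two points and
coincide, contrary to injectivity. \qed

\heading{The algebra.}

\begin{lemma}
If $\alpha\notin\R$, then $D_\alpha$ is a division algebra, and the projective
plane over it is compact, connected and 8-dimensional.
\end{lemma}

\heading{Proof.}
The product is real bilinear and has the identity $(1,0)$. Left multiplication
by $(a,b)$ is complex linear with determinant $|a|^2-\alpha|b|^2$, which
vanishes only for $a=b=0$. So $D_\alpha$ is a division algebra. Its affine plane
has the lines $y=m\circ x+c$ and the vertical lines. The projective closure is a
compact plane, as it is for every ternary field on $\R^4$ whose ternary
operation is continuous \cite[43.6]{CPP}. It contains $\R^8$ as a dense affine
part. \qed

\heading{Seventh roots of unity.}
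From now on in this section $\alpha=(1+i\sqrt7)/2$, so that
$\alpha+\bar\alpha=1$ and $\alpha\bar\alpha=2$. Let $\zeta=e^{2\pi i/7}$ and
$Q=\{\zeta,\zeta^2,\zeta^4\}$. Each nonzero residue modulo 7 is a difference of
two elements of $\{1,2,4\}$ in exactly one way. Hence the seventh roots of unity
are the points of a Fano plane whose lines are the sets $\rho Q$ with
$\rho^7=1$.

\begin{lemma}
For $z\in Q$ we have
$$
\alpha z+\alpha z^4+2=-\alpha z^2
\qquad\mbox{and}\qquad
z+\bar\alpha z^4-\alpha=z^3 .
$$
\end{lemma}

\heading{Proof.}
The quadratic Gauss sum gives $\zeta+\zeta^2+\zeta^4=-\bar\alpha$ and
$\zeta^3+\zeta^5+\zeta^6=-\alpha$. Since $\{z,z^2,z^4\}=Q$, we have
$z+z^2+z^4=-\bar\alpha$. Multiplying by $\alpha$ gives the first identity. The
elements of $Q$ are the roots of $z^3+\bar\alpha z^2-\alpha z-1$, so
$$
z^3=\bar\alpha(\bar\alpha+z+z^4)+\alpha z+1=z+\bar\alpha z^4+\bar\alpha^2+1 .
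$$
Finally $\bar\alpha^2+1=\bar\alpha-1=-\alpha$. \qed

\heading{Proof of Theorem 2.}
For $\rho^7=1$ let $\ell_\rho$ be the line
$$
y=(\alpha\rho,\rho^2)\circ x+(2\rho^2,-\alpha\rho^3).
$$
Let $z\in Q$ and $x=(\rho z,\rho^4z^4)$. By Lemma 2.3 the right-hand side is
$$
\bigl(\rho^2(\alpha z+\alpha z^4+2),\ \rho^3(z+\bar\alpha z^4-\alpha)\bigr)
=\bigl(-\alpha(\rho z)^2,\ (\rho z)^3\bigr).
$$
Thus $\ell_\rho$ contains the three points whose parameters lie in $\rho Q$. The
seven points are distinct, and the seven lines have distinct slopes. The theorem
follows from Lemma 2.1 and Lemma 2.2. \qed

\begin{corollary}
There is a topological ternary field homeomorphic to $\R^4$ in which $\{0,1\}$
is a subfield. In particular $1+1=0$.
\end{corollary}

\heading{Proof.}
Introduce coordinates in the plane of Theorem 2 with respect to a quadrangle of
the Fano subplane. The resulting ternary field is a line with one point removed,
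hence a copy of $\R^4$. The subplane is coordinatized by $\{0,1\}$. \qed

\section{Smooth planes with prescribed lines}

Let $V=\HH$ or $\OO$, with its Euclidean inner product. We write $m\in V$ as
$t+u$, with $t$ real and $u$ purely imaginary. Recall that $|mv|=|m||v|$ and
$\ip{uv}{v}=0$ for all $v\in V$.

Call a smooth map $\eta:V\to V$ {\it monotone} if it is the identity outside a
compact set and $\ip{D\eta(x)v}{v}>0$ for all $x$ and all $v\ne0$. The aim of
this section is the following.

\begin{proposition}
Let $\eta_1,\dots,\eta_n$ be monotone maps. Put $\xi_0=0$ and
$\xi_j=\eta_1+\dots+\eta_j$. There is a smooth projective plane, on the point
space of the classical plane over $V$, in which the graphs of
$\xi_0,\dots,\xi_n$ in $V^2$ are the affine parts of distinct lines.
\end{proposition}

\heading{The ternary operation.}
Choose $0<c\le 1/2$ with $\ip{D\eta_j(x)v}{v}\ge2c|v|^2$ for all $j,x,v$. Choose
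a smooth function $\Phi$ on $\R$ which is 0 on $(-\infty,0]$, is 1 on
$[1,\infty)$, and satisfies $0\le\Phi'\le1+c$. Choose a smooth function $\psi$
which is 1 on $(-\infty,n]$, vanishes for large $t$, and varies so slowly that
$|\psi'(t)|\,\|\sum_j(D\eta_j(x)-I)\|\le1/2$ everywhere. Set
$$
e(t,x)=\psi(t)\sum_{j=1}^n\Phi(t-j+1)\,(\eta_j(x)-x).
$$
Then $e:\R\times V\to V$ is smooth with compact support, and
$jx+e(j,x)=\xi_j(x)$ for $j=0,\dots,n$.

Let $B=\partial_t\partial_xe$. For $t\le n$ at most one summand contributes to
$B$, and $1+\Phi'\cdot(2c-1)\ge 1-(1+c)(1-2c)\ge c$. For $t\ge n$ we have
$\|B\|\le1/2$. Therefore
\begin{equation}
\ip{v+B(t,x)v}{v}\ge c|v|^2\qquad\mbox{for all } t,x,v.
\end{equation}
Below, $C$ denotes constants that depend only on $e$. We have
\begin{equation}
|e(t,x')-e(t,x)|\le C\,\frac{|x'-x|}{1+|x|}.
\end{equation}
To see this, let $e$ vanish for $|x|\ge R$, where $R\ge1$. If $|x|\le2R$, use
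the fact that $e$ is Lipschitz. If $|x|>2R$, the left-hand side is bounded, and
it is zero unless $|x'-x|\ge|x|/2$.

Let $\chi(u,b)$ be a smooth function on ${\rm Im}\,V\times V$ with compact
support, with values in $[0,1]$, with $\chi(0,0)=1$, and with Lipschitz constant
at most $\delta$. Such a function exists for every $\delta>0$. Define
$$
\tau(m,x,b)=mx+b+\chi(u,b)\,e(t,x),\qquad m=t+u.
$$
Then $\tau(j,x,0)=\xi_j(x)$, and $\tau(m,x,b)=mx+b$ outside a compact subset of
$V^3$.

\begin{lemma}
If $\delta$ is small enough, there is $c_0>0$ such that
\begin{description}
\item{(i)} $b\mapsto\tau(m,x,b)$ is a diffeomorphism of $V$ for all $m,x$; and
\item{(ii)} if $\tau(m,x,b)=\tau(m',x,b')$, then for all $x'$
$$
|\tau(m,x',b)-\tau(m',x',b')|\ge c_0\,|m-m'|\,|x'-x| .
$$
\end{description}
\end{lemma}

\heading{Proof.}
Take $\delta\sup|e|\le1/2$. The map in (i) then differs from the identity by a
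smooth map with Lipschitz constant at most $1/2$, so it is a diffeomorphism.

For (ii), write $m'=t'+u'$, $\chi=\chi(u,b)$ and $\chi'=\chi(u',b')$. The
hypothesis says that
$$
b'-b=(m-m')x+\chi\cdot(e(t,x)-e(t',x))+(\chi-\chi')\,e(t',x).
$$
The last term has norm at most $(|u-u'|+|b-b'|)/2$. It follows that
$|b-b'|\le C(1+|x|)|m-m'|$, and hence
\begin{equation}
|\chi-\chi'|\le C\delta\,(1+|x|)\,|m-m'|.
\end{equation}

Put $v=x'-x$, and let $\bar B$ be the mean of $B$ over the product of the
segments $[t',t]$ and $[x,x']$. Subtracting the hypothesis, we find
$$
\tau(m,x',b)-\tau(m',x',b')=N+(\chi-\chi')\,(e(t',x')-e(t',x)),
$$
where
$$
N=(u-u')v+(t-t')(v+\chi\bar Bv).
$$
By (2) and (3), the second summand in the first formula has norm at most
$C\delta|m-m'||v|$.

Since $0\le\chi\le1$, inequality (1) gives $\ip{v+\chi\bar Bv}{v}\ge c|v|^2$.
As $(u-u')v$ is orthogonal to $v$, we get $|N|\ge c|t-t'||v|$. We also have
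$|N|\ge(|u-u'|-C|t-t'|)|v|$. Together these give $|N|\ge2c_0|m-m'||v|$, with
$c_0>0$ independent of $\delta$. So (ii) holds for small $\delta$. \qed

Fix such a $\delta$. Let $[m,b]$ be the graph of $x\mapsto\tau(m,x,b)$, and call
$m$ its slope.

\begin{lemma}
The sets $[m,b]$ and the vertical lines make $V^2$ an affine plane. Two
non-vertical lines are parallel exactly when they have the same slope.
\end{lemma}

\heading{Proof.}
By Brouwer's fixed point theorem, the sum of an invertible linear map and a
bounded continuous map of $V$ is surjective.

Fix a point $(x,y)$. By Lemma 3.2 (i) it lies on exactly one line
$[m,\beta(m)]$ of each slope, and $\beta$ is smooth. For $x'\ne x$, the map
\begin{equation}
m\longmapsto\tau(m,x',\beta(m))
\end{equation}
differs from $m\mapsto m(x'-x)$ by a bounded map, so it is surjective. It is
injective by Lemma 3.2 (ii). Thus any two points are joined by exactly one line.

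Distinct lines of equal slope are disjoint by Lemma 3.2 (i). If $m\ne m'$, then
\begin{equation}
x\longmapsto\tau(m,x,b)-\tau(m',x,b')
\end{equation}
differs from $x\mapsto(m-m')x$ by a bounded map. It therefore has a zero, and
the two lines meet. \qed

\heading{Proof of Proposition 3.1.}
Let $P$ and $\sL$ be the point and line manifolds of the classical plane over
$V$. The points $(x,y)$ form an open chart $V^2\subset P$, and the lines
$y=mx+b$ form an open chart $V^2\subset\sL$. By Lemma 3.3, the projective
closure of our affine plane can be given the same point set $P$ and the same
line set $\sL$. Its set $F\subset P\times\sL$ of incident pairs agrees with the
classical one outside a compact subset of $V^2\times V^2$. Inside
$V^2\times V^2$ it is defined by $y=\tau(m,x,b)$. Hence $F$ is a closed smooth
submanifold, and by Lemma 3.2 (i) both of its projections are submersions.

We verify the transversality conditions of B\"odi and Immervoll \cite{BI}, which
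hold in the classical plane. First take two distinct lines. If they meet at
infinity, they agree with classical lines near the common point, so they are
transverse. A vertical line is transverse to every graph. If two graphs meet at
an affine point, the derivative of (5) there is invertible by Lemma 3.2 (ii), so
they are transverse too.

Next take two distinct points, with joining line $\ell$, and regard their
pencils as submanifolds of $\sL$. If $\ell$ is vertical or is the line at
infinity, both pencils are classical near $\ell$, and so transverse. Otherwise
one of the points is an affine point $(x,y)$, whose pencil is given near $\ell$
by $b=\beta(m)$. If the other point is at infinity, its pencil is given by
$m={\rm const}$, which is transverse to this graph. If the other point is
$(x',y')$, transversality means that the derivative of (4) is invertible. This
again follows from Lemma 3.2 (ii).

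The common point of two lines is thus a nondegenerate solution of the local
equations of $F$, and so is the line through two points. By the implicit
function theorem both depend smoothly on the data. The lines $[j,0]$ are the
required graphs. \qed

\section{Expansive orderings}

In this section we turn an expansive ordering into a sequence of monotone maps,
and then find such orderings for the planes of order at most 4.

\heading{Extension to monotone maps.}
The next lemma uses Minty's idea of relating monotone maps to contractions
\cite{Min}. It relies on Kirszbraun's theorem \cite{Kir}: a Lipschitz map from a
subset of $\R^d$ to $\R^d$ extends to $\R^d$ with the same Lipschitz constant.

\begin{lemma}
If the strain of $(v_p)$ is positive on all pairs of distinct points, then there
is a monotone map $\eta$ with $\eta(x_p)=v_p$ for all $p$.
\end{lemma}

\heading{Proof.}
For small $0<s<1$, the map $g(x_p)=x_p-sv_p$ strictly decreases all distances
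between the points $x_p$. Put $g(x)=(1-s)x$ for $|x|\ge R$. For such $x$ we have
$|g(x)-g(x_p)|\le(1-s)|x-x_p|+s|x_p-v_p|$. So if $R$ is large, $g$ has Lipschitz
constant less than 1 on its whole domain. Extend $g$ to $V$ by Kirszbraun's
theorem.

Convolve $g$ with an even mollifier of small support. This keeps the Lipschitz
bound, keeps the formula $g(x)=(1-s)x$ outside a compact set, and changes the
values $g(x_p)$ by arbitrarily small vectors. Restore these values by adding
small vector multiples of fixed bump functions. The Lipschitz constant is still
less than 1, and $\eta(x)=(x-g(x))/s$ is the desired map. \qed

\heading{Proof of Theorem 4.}
Consider first one finite plane with an expansive ordering. Choose families
$(w^j_p)$ with strain $h_j$. We claim that they can be chosen with
\begin{equation}
w^j_p=0\qquad\mbox{for } p\in L_j.
\end{equation}
Fix $o\in L_j$. By affine independence, $S(x_p-x_o)=w^j_p-w^j_o$ for $p\in L_j$
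defines a linear map $S$ from a subspace $W\subset V$ to $V$. Since $h_j$
vanishes on $L_j$, the form $\ip{Sv}{v'}$ is skew-symmetric on $W$. Hence $S$
extends to a skew-symmetric endomorphism of $V$. Subtracting $S(x_p-x_o)+w^j_o$
from every $w^j_p$ leaves the strain unchanged and gives (6).

Since $h_{j-1}<h_j$, Lemma 4.1 provides monotone maps with
$\eta_j(x_p)=w^j_p-w^{j-1}_p$. Their partial sums satisfy
$\xi_j(x_p)=w^j_p-w^0_p$. By (6), the point $(x_p,-w^0_p)$ lies on the graph of
$\xi_j$ whenever $p\in L_j$. By Lemma 2.1 these points and graphs form a
subplane of the plane of Proposition 3.1.

For several finite planes, concatenate their sequences of monotone maps. If the
maps of one plane are preceded by maps with sum $\xi$, use the points
$(x_p,\xi(x_p)-w^0_p)$ for that plane. \qed

\heading{Recognizing strains.}
An {\it affine dependency} of $(x_p)$ is a function $\kappa:X\to\R$ with
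$\sum\kappa_p=0$ and $\sum\kappa_px_p=0$. The following fact is standard in
rigidity theory.

\begin{lemma}
Let $h$ be a symmetric function on $X\times X$ which vanishes on the diagonal.
If $\sum_{p,p'}\kappa_p\kappa'_{p'}h(p,p')=0$ for all affine dependencies
$\kappa$ and $\kappa'$, then $h$ is a strain.
\end{lemma}

\heading{Proof.}
Let $U\subset\R^X$ be the space of restrictions of affine functions. The
dependencies form $U^\perp$, so the hypothesis says that
$h\in U\otimes\R^X+\R^X\otimes U$. Symmetrizing, we obtain affine functions
$f_p$ with $h(p,p')=f_p(x_{p'})+f_{p'}(x_p)$. Since $h(p,p)=0$, we can write
$f_p(x)=\ip{w_p}{x_p-x}$. Then $h$ is the strain of $(w_p)$. \qed

We write $\sigma(p,p')=|x_p-x_{p'}|^2$. This is the strain of $w_p=x_p$, and
$\sigma>0$.

\heading{Orders two and three.}

\begin{lemma}
For $q=2,3$, the plane of order $q$ has an expansive ordering in $\R^{2q}$.
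\end{lemma}

\heading{Proof.}
Let $N=q^2+q+1$. The plane has point set $\Z/N$ and lines $\Delta+j$, where
$\Delta=\{0,1,3\}$ for $q=2$ and $\Delta=\{0,1,3,9\}$ for $q=3$. Let
$\omega=e^{2\pi i/N}$ and
$$
x_p=(\omega^p,\omega^{2p},\dots,\omega^{qp})\in\C^q .
$$
By the Vandermonde determinant, any $q+1$ of these points are affinely
independent. The complexified space of affine dependencies is spanned by the
characters $p\mapsto\omega^{ap}$ with $q<a<N-q$.

Let $k=(N-1)/2$. For distinct $p,p'\in\Delta+j$ put
$f_\pm(p,p')=\omega^{\pm kj}\sigma(p,p')$, and let $f_\pm$ vanish on the
diagonal. Since $f_\pm(p+1,p'+1)=\omega^{\pm k}f_\pm(p,p')$, the sum
$$
\sum_{p,p'}\omega^{ap+a'p'}f_\pm(p,p')
$$
vanishes unless $a+a'\equiv\mp k\pmod N$. For $q=2$ we have $6\le a+a'\le8$,
while $\pm k\equiv3,4\pmod 7$. For $q=3$ we have $8\le a+a'\le18$, while
$\pm k\equiv6,7\pmod{13}$. So the sum vanishes for all admissible $a,a'$. By
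Lemma 4.2, $f=(e^{i\varphi}f_++e^{-i\varphi}f_-)/2$ is a strain for every real
$\varphi$.

On the line $\Delta+j$ we have $f=\mu_j\sigma$, where
$\mu_j={\rm Re}(e^{i\varphi}\omega^{kj})$. The numbers $\omega^{kj}$ are
distinct, so we can choose $\varphi$ to make the $\mu_j$ distinct. Assign the
strain $\mu_j\sigma-f$ to $\Delta+j$, and number the lines in order of
increasing $\mu_j$. \qed

\heading{Order four.}
We take $X=\Z/7\times\Z/3$, with the lines
$$
L_{i,j}=\{(i+1,j),\ (i+2,j),\ (i+4,j),\ (i,j+1),\ (i,j+2)\}.
$$
Every nonzero element of $X$ is a difference of two elements of $L_{0,0}$ in
exactly one way, so this is the plane of order 4. Call $j$ the {\it type} of
$L_{i,j}$. Let $\varepsilon$ be the Legendre symbol modulo 7. It is odd and
equals 1 on $\{1,2,4\}$. Writing $\Z/3=\{j,j',j''\}$, we divide the pairs of
distinct points into twelve classes:
\begin{description}
\item{$A_j$:} the pairs $(i,j),(i',j)$, which lie on lines of type $j$;
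\item{$B_{jj'}$:} the pairs $(i,j),(i',j')$ with $\varepsilon(i-i')=1$, which
lie on lines of type $j$;
\item{$C_{jj'}=C_{j'j}$:} the pairs $(i,j),(i,j')$, which lie on lines of type
$j''$.
\end{description}

Let $s_i\in\R^6$ and $t_j\in\R^2$ be the vertices of a 6-simplex and of a
triangle, and put $x_{(i,j)}=(s_i,t_j)\in\R^8$. The affine dependencies are the
$7\times3$ arrays whose row sums and column sums all vanish. No nonzero array of
this kind is supported on a line, so the five points of each line are affinely
independent.

We first separate the three types.

\begin{lemma}
There are strains $g_0<g_1<g_2$ such that $g_j$ vanishes on every line of type
$j$.
\end{lemma}

\heading{Proof.}
Given real numbers $a_j$, $b_j$ and $c_{jj'}=c_{j'j}$ with $c_{jj}=0$, put
$$
g\bigl((i,j),(i',j')\bigr)
=c_{jj'}+\varepsilon(i-i')^2(a_j+a_{j'})+\varepsilon(i-i')(b_j-b_{j'}).
$$
This function is symmetric and vanishes on the diagonal. When it is expanded,
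each of its five terms is independent of one of the variables $i,j,i',j'$. So it
is a strain by Lemma 4.2. Its value is $2a_j$ on $A_j$, it is
$c_{jj'}+a_j+a_{j'}+b_j-b_{j'}$ on $B_{jj'}$, and it is $c_{jj'}$ on $C_{jj'}$.
We choose the parameters
$$
\begin{array}{c|ccc}
 &(a_0,a_1,a_2)&(b_0,b_1,b_2)&(c_{12},c_{02},c_{01})\\ \hline
g_0&(0,-3,-3)&(6,0,0)&(0,-3,-3)\\
g_1&(2,0,-2)&(1,0,-1)&(1,0,-1)\\
g_2&(3,3,0)&(0,0,-6)&(3,3,0)
\end{array}
$$
The values, grouped by type, are
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{c|rrrr|rrrr|rrrr}
 &A_0&B_{01}&B_{02}&C_{12}&A_1&B_{10}&B_{12}&C_{02}&A_2&B_{20}&B_{21}&C_{01}\\
\hline
g_0&0&0&0&0&-6&-12&-6&-3&-6&-12&-6&-3\\
g_1&4&2&2&1&0&0&0&0&-4&-2&-2&-1\\
g_2&6&6&12&3&6&6&12&3&0&0&0&0
\end{array}
$$
Each column is strictly increasing. \qed

\begin{lemma}
The plane of order 4 has an expansive ordering in $\R^8$.
\end{lemma}

\heading{Proof.}
Represent $\Z/7$ by the integers $0,\dots,6$. For each $j$ we construct a strain
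$f_j$ which equals $i\sigma$ on $L_{i,j}$ for every $i$. The seven points of
$\Z/7\times\{j\}$ are affinely independent, so by Lemma 4.2 we can choose
vectors $w_p$ at these points with the required strain. Every other point $p$
lies on exactly one line of type $j$. Choose the remaining vectors one at a
time. Each $w_p$ has to satisfy one linear equation for every point $p'$ of that
line which has already been treated. The coefficient vectors $x_p-x_{p'}$ are
linearly independent, so there is a solution.

For $\lambda>0$ put
$$
h_{i,j}=g_j+\lambda\,(i\sigma-f_j).
$$
This strain vanishes on $L_{i,j}$, and $h_{i+1,j}-h_{i,j}=\lambda\sigma>0$ for
$i<6$. If $\lambda$ is small, Lemma 4.4 gives $h_{6,0}<h_{0,1}$ and
$h_{6,1}<h_{0,2}$. Number the lines first by $j$ and then by $i$. \qed

\heading{Proof of Theorem 3.}
An expansive ordering in $\R^d$ is also one in any larger Euclidean space. By
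Lemma 4.3 and Lemma 4.5, the plane of order 2 has an expansive ordering in
$\HH$, and the planes of orders 2, 3 and 4 have expansive orderings in $\OO$.
Apply Theorem 4. This also completes the proof of Theorem 1. \qed

Choosing the coordinate quadrangle in a finite subplane, as in Corollary 2.4, we
obtain the following.

\begin{corollary}
For $q=2,3,4$ there is a topological ternary field homeomorphic to $\R^8$ which
contains the field with $q$ elements as a sub-ternary field.
\end{corollary}

\section{Planes of large order}

Neither division algebras nor expansive orderings can produce all finite planes.
To show this we use two results from discrete geometry.

The first is due to Solymosi and Tao \cite{ST}. Given $d$ and $\epsilon>0$,
consider at most $N$ points and at most $N$ affine $d$-dimensional subspaces of
$\R^{2d}$, any two of which share at most one point. Then the number of
incidences is $O(N^{4/3+\epsilon})$.

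The second is due to Alon, Pach, Pinchasi, Radoi\v ci\'c and Sharir
\cite{APPRS}. Any two finite multisets of vectors in $\R^r$ have subsets, each
of relative size at least $2^{-r-1}$, such that the inner products between the
two subsets are either all nonnegative or all negative.

\begin{proposition}
Fix $d$. If $q$ is large enough, then a projective plane of order $q$
\begin{description}
\item{(i)} is not a subplane of the plane over any $d$-dimensional real division
algebra; and
\item{(ii)} has no expansive ordering in $\R^d$.
\end{description}
\end{proposition}

\heading{Proof.}
Let $N=q^2+q+1$. A subplane as in (i) has at least $q^2$ affine points, each on
$q+1$ of its lines. This gives more than $q^3$ incidences, which contradicts the
first result for large $q$.

For (ii), let $h$ be the middle strain of an expansive ordering. It is positive
on the pairs of distinct points in the first $(N-1)/2$ lines, and negative on
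those in the last $(N-1)/2$ lines. Expanding the definition of strain shows that
$h(p,p')$ is the inner product of a vector in $\R^{2d+2}$ depending on $p$ with
one depending on $p'$. By the second result there are sets $Y$ and $Y'$, each of
at least $2^{-2d-3}N$ points, such that $h\ge0$ on $Y\times Y'$ or $h<0$ on
$Y\times Y'$.

Counting the pairs of points of $Y$ line by line gives
$$
\sum_L\Bigl(|L\cap Y|-\frac{(q+1)|Y|}{N}\Bigr)^2
=q|Y|\Bigl(1-\frac{|Y|}{N}\Bigr)\le qN .
$$
So only $O(N/q)$ lines contain fewer than two points of $Y$, and the same holds
for $Y'$. For large $q$, each half of the ordering therefore has a line with
distinct points $p\in Y$ and $p'\in Y'$. Then $h$ takes both signs on
$Y\times Y'$, a contradiction. \qed

We do not know whether the orders of finite subplanes of arbitrary compact
connected planes are bounded, or whether a closed subplane can be infinite and
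totally disconnected. Our examples also do not decide the narrower question of
\cite[1.5]{Sal8}, whether the fixed subplane of the stabilizer of a quadrangle
is always connected. They show that a proof of that statement has to use the
group.

\end{document}
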